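\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hQ}{{\hat Q}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[The divergence equation with Gaussian data]{On bounded and continuous solvability of the divergence equation with Gaussian data}
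\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60G17; Secondary: 35F05, 42A61, 49Q22, 60G22.}
\maketitle

\begin{abstract}
Let $f$ be a Gaussian Fourier series on the torus $\T^d$, $d\ge2$, whose coefficients have size $a_k2^{k(1-d/2)}$ at frequency $2^k$. We prove that $\diver v=f$ almost surely has a continuous solution if and only if
\[
\sqrt k\,a_k\to0\quad\text{and}\quad\sum_k\Phi_d(a_k)<\infty,
\]
where $\Phi_2(t)=t^{4/3}$, $\Phi_3(t)=t^2\log(e+1/t)$ and $\Phi_d(t)=t^2$ for $d\ge4$. For bounded solutions, the first condition becomes $\sup_k\sqrt k\,a_k<\infty$. The expected norm of the best solution is determined up to constants.

This extends the planar estimate of Leighton and Shor to all dimensions. As an application we find the order of the $\infty$-Wasserstein distance between the empirical measure of a fractional Brownian motion on $\T^d$ and Lebesgue measure, for every Hurst index. This answers a question of Huesmann, Mattesini and Trevisan.
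\end{abstract}

\section{Introduction}

Let $\T^d=\R^d/\Z^d$ with $d\ge2$, and let $f$ be the real random distribution
\begin{equation}\label{series}
f=\sum_{\xi\in\Z^d\setminus\{0\}}c_\xi\,g_\xi\,e^{2\pi i\xi\cdot x}.
\end{equation}
Here the numbers $c_\xi=c_{-\xi}\ge0$ grow at most polynomially, and the $g_\xi$ are standard complex Gaussian variables, independent apart from the relations $g_{-\xi}=\overline{g_\xi}$. We ask when the equation
\begin{equation}\label{div}
\diver v=f
\end{equation}
has a bounded, or a continuous, solution in the sense of distributions.

For deterministic data, Bourgain and Brezis \cite{BB} found by duality that every $f\in L^d$ of mean zero is the divergence of a continuous field, although $\nabla\Delta^{-1}f$ may be unbounded. De Pauw and Pfeffer \cite{DP} then described the whole range of the divergence.

\begin{theorem}[\cite{DP}]
A distribution $f$ on $\R^d$ is the divergence of a continuous vector field if and only if $f(u_i)\to0$ whenever the test functions $u_i$ are supported in a fixed compact set, tend to $0$ in $L^1$, and have gradients bounded in $L^1$.
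\end{theorem}

Such distributions are called \emph{strong charges}. The condition is hard to test on a given series, since it involves all sets of finite perimeter at once. Bouafia and De Pauw \cite{BD} took up the question for Gaussian fields. They proved that the mixed derivative of a fractional Brownian sheet is almost surely a strong charge if its mean Hurst index exceeds $(d-1)/d$, and almost surely not otherwise. This locates the critical power, but not the boundary between solvable and unsolvable data at that power. To our knowledge, no necessary and sufficient condition for series such as \eqref{series} was available when $d\ge2$.

For $k\ge0$ put $S_k=\{\xi\in\Z^d:2^k\le|\xi|_\infty<2^{k+1}\}$.

\begin{definition}
The series \eqref{series} has \emph{profile} $a=(a_k)_{k\ge0}$ if, for some $\Lambda\ge1$,
\begin{equation}\label{profile}
\Lambda^{-1}a_k\le2^{k(d/2-1)}c_\xi\le\Lambda a_k\qquad(k\ge0,\ \xi\in S_k).
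\end{equation}
We let $\Phi_2(t)=t^{4/3}$, $\Phi_3(t)=t^2\log(e+1/t)$, $\Phi_d(t)=t^2$ for $d\ge4$, and
\[
[a]=\inf\Big\{\lambda>0:\ \sum_k\Phi_d(a_k/\lambda)\le1\ \text{ and }\ \sup_k\sqrt{k+1}\,a_k\le\lambda\Big\}.
\]
\end{definition}

Thus $a_k$ is the typical $L^2$ size of the $k$-th dyadic block of $\nabla\Delta^{-1}f$. No relation between different $a_k$ is assumed. Write $\|f\|_*$ for the least sup norm of a solution of \eqref{div}, with $\|f\|_*=\infty$ if there is no bounded solution. We prove the following.

\begin{theorem}\label{main}
Let $d\ge2$ and let the series \eqref{series} have profile $a$.
\begin{enumerate}
\item[(i)] Equation \eqref{div} almost surely has a bounded solution if $\sum_k\Phi_d(a_k)<\infty$ and $\sup_k\sqrt k\,a_k<\infty$. Otherwise it almost surely has none.
\item[(ii)] It almost surely has a continuous solution if $\sum_k\Phi_d(a_k)<\infty$ and $\sqrt k\,a_k\to0$. Otherwise it almost surely has none.
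\item[(iii)] One has $C^{-1}[a]\le\E\|f\|_*\le C[a]$, with $C=C(d,\Lambda)$.
\end{enumerate}
\end{theorem}

If $(a_k)$ is nonincreasing, the criteria in (i) and (ii) both reduce to $\sum\Phi_d(a_k)<\infty$. For $d\ge4$, solvability in $L^2$ then already implies continuous solvability, while for $d=2,3$ it does not. By comparison, the classical theory of random Fourier series \cite{Ka,MP} shows that for such profiles $\nabla\Delta^{-1}f$ is continuous exactly when $\sum a_k<\infty$. That theory also shows that a bounded Gaussian Fourier series is almost surely continuous. The analogue fails here: take $a_k=k^{-1/2}$ when $k$ is a power of $2$, and $a_k=0$ otherwise.

If $a_k=1$ for $k\le K$ and $a_k=0$ afterwards, (iii) gives
\[
\E\|f\|_*\asymp K^{3/4}\ \ (d=2),\qquad\sqrt{K\log K}\ \ (d=3),\qquad\sqrt K\ \ (d\ge4).
\]
The first of these is known, and is the closest earlier result. It is the Gaussian form of the matching theorem of Leighton and Shor \cite{LS}; see Talagrand \cite[Chapter~4]{Ta}, Ding and Wirth \cite{DW}, and, for finer asymptotics, Cheng, Otto and Palmieri \cite{COP}. Those works rely on the fact that the boundary of a planar set consists of curves.

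In higher dimensions we use instead a square function estimate for the distance from an arbitrary set to half-spaces (Section~\ref{sec:sets}). It is in the spirit of Dorronsoro \cite{Do} and David and Semmes \cite{DS}, but it requires no density bounds. We derive it from the semigroup method of Bakry and Ledoux \cite{BL} and the barycenter deficit used by Eldan \cite{El}. Section~\ref{sec:upper} turns it into the upper bound by chaining along trees of cubes. In Section~\ref{sec:lower} we prove the lower bound by building a competitor from coarse to fine scales, as in the planar works just cited, and we conclude the proof of Theorem~\ref{main}.

The two halves of \eqref{profile} are used separately, for sufficiency and for necessity. We do not characterize series whose coefficients vary wildly inside one shell $S_k$. On the other hand, the upper bound only needs subgaussian data, and for $d\ge4$ it needs no independence between scales. This allows the application in Section~\ref{sec:fbm}. Huesmann, Mattesini and Trevisan \cite{HMT} found the rate at which the empirical measure of a fractional Brownian motion converges in $W_p$ for $p<\infty$, and listed $p=\infty$ as their third open question. Theorem~\ref{fbm} gives that rate for all $d\ge2$ and all Hurst indices.

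\section{Preliminaries and notations}

Functions and distributions are real unless they are Fourier coefficients or exponentials. We identify sets and functions on $\T^d$ with their periodic lifts, and write $f(E)=f(\one_E)$. The constants $c,C>0$ depend only on $d$, and also on the Hurst index in Section~\ref{sec:fbm}. We write $\Phi=\Phi_d$. Since $\Phi(t)/t$ is nondecreasing and $\Phi(2t)\le4\Phi(t)$, the conditions in Theorem~\ref{main}(i) say that $[a]<\infty$.

We denote by $\Pi_k$ the Fourier projection onto $S_k$, and by $P_t$ the convolution with the centered Gaussian of covariance $tI$. On $\T^n$, the Fej\'er kernel $F_j\ge0$ is given by $\hat F_j(\xi)=\prod_i(1-2^{-j}|\xi_i|)_+$. It satisfies $F_j(z)\ge c2^{jn}$ for $|z|_\infty\le2^{-j-1}$.

\subsection*{Duality} The first two statements below are the periodic form of the duality in \cite{BB,DP}.

\begin{lemma}\label{dual}
Let $f$ be a distribution of mean zero on $\T^d$.
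\begin{enumerate}
\item[(i)] $\|f\|_*=\sup\{f(u):u\in C^\infty,\ \|\nabla u\|_1\le1\}$.
\item[(ii)] If \eqref{div} has a continuous solution, then $\|f-F_j*f\|_*\to0$. Conversely, it has one if $f$ is a $\|\cdot\|_*$-limit of trigonometric polynomials of mean zero.
\item[(iii)] If $f$ is smooth, then $|f(u)|\le\|f\|_*\|Du\|$ for $u\in BV$, and $\|f\|_*=\sup f(E)/\Per(E)$ over the open sets $E$ with nonempty smooth boundary.
\item[(iv)] If $f$ has spectrum in $S_k$, then $c\|f\|_\infty\le2^k\|f\|_*\le C\|f\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), extend the functional $\nabla u\mapsto-f(u)$ to $L^1(\T^d;\R^d)$ by the Hahn--Banach theorem.

The first part of (ii) follows from $\|f-F_j*f\|_*\le\|v-F_j*v\|_\infty$. For the converse write $f=\sum q_n$, with trigonometric polynomials $q_n$ of mean zero and $\sum\|q_n\|_*<\infty$. If $v_n$ is an optimal solution for $q_n$, then $F_j*v_n+\nabla\Delta^{-1}(q_n-F_j*q_n)$ is a continuous solution, of norm at most $\|q_n\|_*+2^{-n}$ for large $j$. The sum of these solutions converges uniformly.

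Statement (iii) follows from (i) by mollification, the coarea formula and Sard's theorem.

For (iv), write $f=\chi_k*f$, where $\hat\chi_k(\xi)=\chi(2^{-k}\xi)$ and $\chi\in C_c^\infty(\R^d\setminus\{0\})$ is even and equals $1$ on $\{1\le|\xi|_\infty\le2\}$. Then use $\|\nabla\chi_k\|_1\le C2^k$ and $\|\nabla\Delta^{-1}\chi_k\|_1\le C2^{-k}$.
\end{proof}

We shall use two standard facts on the series \eqref{series}, see \cite[Chapter~3]{LT}. Decreasing the coefficients $c_\xi$ decreases $\E\|f\|_*$. If $\|f\|_*<\infty$ almost surely, then $\E\|f\|_*^2\le C(\E\|f\|_*)^2<\infty$.

\subsection*{Dyadic cubes} Let $\cD_j$ be the family of dyadic subcubes of $[0,1)^d$ of side $\ell_j=2^{-j}$. A cube $Q$ has center $x_Q$, side $\ell_Q$ and parent $\hQ$. We fix $A=4d$ and let $Q^*\subset\R^d$ be the ball of center $x_Q$ and radius $(A+1)\ell_Q$, so that $Q^*\subset\hQ^*$. An affine function $L$ is \emph{unit} if $|\nabla L|=1$. For affine functions we put
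\[
\rho_Q(L,L')=\ell_Q^{-1}\sup_Q|L-L'|.
\]

\section{Sets of finite perimeter and half-spaces}\label{sec:sets}

In this section $E\subset\T^d$ is an open set with nonempty smooth boundary.

\subsection{A square function estimate}

\begin{proposition}\label{square}
One can attach to each dyadic cube $Q$ a unit affine function $L_Q$ with the following properties. Put $E_Q=E\triangle\{L_Q>0\}$ and
\[
\beta_Q^2=\ell_Q^{-d-1}\int_{Q^*\cap E_Q}|L_Q|,
\]
and call $Q$ \emph{active} if $|L_Q(x_Q)|\le A\ell_Q$. Then
\begin{equation}\label{sq}
\sum_Q\beta_Q^2\,\ell_Q^{d-1}\le C\Per(E),\qquad\sup_j\sum_{Q\in\cD_j\text{ active}}\ell_Q^{d-1}\le C\Per(E).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Psi$ be the standard normal distribution function and $I=\Psi'\circ\Psi^{-1}$, so that $II''=-1$. Put $u_t=P_t\one_E\in(0,1)$ and
\[
\epsilon(x,t)=I(u_t(x))-\sqrt t\,|\nabla u_t(x)|.
\]
Fix $(x,t)$, and let $\gamma$ be the Gaussian measure of mean $x$ and covariance $tI$. Choose a unit vector $e$ with $\nabla u_t(x)=|\nabla u_t(x)|e$, and set
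\[
L_{x,t}(y)=e\cdot(y-x)+\sqrt t\,\Psi^{-1}(u_t(x)).
\]
The sets $E$ and $\{L_{x,t}>0\}$ have the same $\gamma$-measure. The integrals of $e\cdot(y-x)/\sqrt t$ over them are $\sqrt t\,|\nabla u_t(x)|$ and $I(u_t(x))$ respectively. Hence
\begin{equation}\label{deficit}
\epsilon(x,t)=t^{-1/2}\int_{E\triangle\{L_{x,t}>0\}}|L_{x,t}|\,d\gamma\ge0.
\end{equation}

The Gaussian isoperimetric inequality (see \cite{BL}) says that $I(u_t)\le\sqrt t\,P_t|D\one_E|$. Thus $J(t)=t^{-1/2}\int_{\T^d}I(u_t)$ lies in $[0,\Per(E)]$. Integrating by parts,
\[
\frac d{dt}\int I(u_t)=\frac12\int\frac{|\nabla u_t|^2}{I(u_t)},
\]
and therefore
\[
-J'(t)=\frac1{2t^{3/2}}\int\frac{I(u_t)^2-t|\nabla u_t|^2}{I(u_t)}\ge\frac1{2t^{3/2}}\int\epsilon(x,t)\,dx.
\]
Integrating in $t$, we can choose $t_j\in[\ell_j^2,4\ell_j^2]$ such that
\[
\sum_j\ell_j^{-1}\int\epsilon(x,t_j)\,dx\le C\Per(E).
\]
For $Q\in\cD_j$, choose $y_Q\in Q$ at which $\epsilon(\cdot,t_j)$ does not exceed its mean over $Q$, and let $L_Q=L_{y_Q,t_j}$. The density of the corresponding $\gamma$ is at least $c\ell_j^{-d}$ on $Q^*$. So \eqref{deficit} gives $\beta_Q^2\le C\epsilon(y_Q,t_j)$, and the first estimate follows.

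If $Q$ is active, then $|\Psi^{-1}(u_{t_j}(y_Q))|\le C$. Since $\epsilon\ge0$, the function $\Psi^{-1}\circ u_t$ is $t^{-1/2}$-Lipschitz. Hence $I(u_{t_j})\ge c$ on $Q$, and the second estimate follows from $J(t_j)\le\Per(E)$.
\end{proof}

\subsection{Regular cubes and roots}
We call $Q$ \emph{regular} if $Q$ and $\hQ$ are active and $\rho_Q(L_Q,L_\hQ)\le1/10$. An active cube which is not regular is a \emph{root}. In particular $[0,1)^d$ is a root if it is active.

\begin{lemma}\label{cubes}
\begin{enumerate}
\item[(i)] One has $|Q^*\cap E_Q|\le C\beta_Q\ell_Q^d$. If $Q$ is inactive, then $L_Q$ has constant sign on $Q$ and $|Q\cap E_Q|\le\beta_Q^2\ell_Q^d$.
\item[(ii)] If $Q\ne[0,1)^d$ is active, then $\min\{\rho_Q(L_Q,L_\hQ),1\}\le C(\beta_Q+\beta_\hQ)$.
\item[(iii)] The sum of $\ell_R^{d-1}$ over all roots $R$ is at most $C\Per(E)$.
\item[(iv)] There is $\alpha=\alpha(d)>0$ such that at most $C2^{n(d-\alpha)}$ cubes can be reached from a given active cube by passing $n$ times to a regular child.
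\end{enumerate}
\end{lemma}

\begin{proof}
(i) The part of $Q^*$ where $|L_Q|\le\beta_Q\ell_Q$ has measure at most $C\beta_Q\ell_Q^d$. Apply Chebyshev's inequality to the rest. If $Q$ is inactive, then $|L_Q|\ge\ell_Q$ on $Q$.

(ii) Rescale so that $\ell_Q=1$. There is a unit ball $B\subset Q^*$ centered on $\{L_Q=0\}$, and we take its center as the origin. Write $L_Q=e\cdot x$ and $L_\hQ=e'\cdot x+s$, and let $m$ be the measure of $B\cap(\{L_Q>0\}\triangle\{L_\hQ>0\})$. Comparing the volumes of the two half-spaces in $B$ gives $m\ge c\min\{|s|,1\}$. Comparing both with $\{e'\cdot x>0\}$ gives $m\ge c|e-e'|-C|s|$. Hence $m\ge c\min\{\rho_Q(L_Q,L_\hQ),1\}$, while $m\le C(\beta_Q+\beta_\hQ)$ by (i).

(iii) If $R$ is active and $\hat R$ is not, then $|L_{\hat R}(x_R)|\ge(A+1)\ell_R$, so that $\rho_R(L_R,L_{\hat R})\ge1$. By (ii), every root $R\ne[0,1)^d$ therefore satisfies $\beta_R+\beta_{\hat R}\ge c$. Now apply \eqref{sq}, whose second estimate takes care of $[0,1)^d$.

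(iv) Fix $m$ with $A2^{-m}\le1/10$. If $Q'$ is reached from $Q$ in $m$ regular steps, then
\[
|L_Q(x_{Q'})|\le A2^{-m}\ell_Q+\tfrac1{10}\sum_{n=1}^m2^{-n}\ell_Q\le\ell_Q/5.
\]
But $L_Q$ oscillates by at least $\ell_Q/2$ over the centers of the $2^{md}$ subcubes of that generation. So at most $2^{md}-1$ of them are reached, and we iterate.
\end{proof}

\section{An upper bound for subgaussian data}\label{sec:upper}

\begin{proposition}\label{upper}
For $0\le k\le K$, let $f_k$ be a random trigonometric polynomial with spectrum in $S_k$ such that
\begin{equation}\label{subg}
\E\exp f_k(u)\le\exp\big(a_k^2\,2^{k(2-d)}\|u\|_2^2\big)\qquad(u\in L^2).
\end{equation}
If $d\le3$, assume also that the $f_k$ are independent. Then $\E\|\sum_kf_k\|_*\le C[a]$.
\end{proposition}

Throughout the section we put $f_k=0$ and $a_k=0$ for $k>K$, and we assume by homogeneity that $[a]\le1$. We write $f=\sum_kf_k$, $f^j=\sum_{k\ge j}f_k$ and
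\[
M_Q=\ell_j\sup_Q|f_j|\qquad(Q\in\cD_j).
\]

\subsection{Variances and precisions}
Let $\bar d=\min\{d,7/2\}$ and
\[
\sigma_j(s)^2=\sum_{m\ge0}a_{j+m}^2\,2^{-m(\bar d-1)}\min\{4^ms^2,1\}\le\frac2{j+1}.
\]

\begin{lemma}\label{variance}
Let $\cG\subset\cD_j$. For $Q\in\cG$, let $q_Q$ be either $\one_Q(\one_{\{L>0\}}-\one_{\{L'>0\}})$, where $L,L'$ are unit affine functions with $\rho_Q(L,L')\le s_Q$, or the indicator of the intersection of $Q$ with a half-space, in which case $s_Q=1$. Then, for $t\in\R$,
\begin{equation}\label{var}
\E\exp\Big(t\sum_{Q\in\cG}f^j(q_Q)\Big)\le\exp\Big(Ct^2\ell_j^{2(d-1)}\sum_{Q\in\cG}\sigma_j(s_Q)^2\Big).
\end{equation}
Moreover, if $a_j>0$, then $\E\exp\big(c\,a_j^{-2}\sum_{Q\in\cG}M_Q^2\big)\le2^{\#\cG}$.
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty((-1,1)^d)$ with $\int\psi=0$ and $|\hat\psi|\ge1$ on $\{1\le|\xi|_\infty\le2\}$, and let $\psi_k$ be the periodization of $2^{kd}\psi(2^k\cdot)$. Since $f_k(u)=f_k(\Pi_ku)$, we may replace $\|u\|_2$ by $\|\psi_k*u\|_2$ in \eqref{subg}, and $u$ may then be any distribution.

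Let $k=j+m$. The function $q_Q$ is bounded by $1$, is supported in a slab of width $Cs_Q\ell_j$, and satisfies $\|Dq_Q\|\le C\ell_j^{d-1}$. Hence
\[
\|\psi_k*q_Q\|_\infty\le C\min\{2^ms_Q,1\},\qquad\|\psi_k*q_Q\|_1\le C2^{-k}\ell_j^{d-1}\min\{2^ms_Q,1\}.
\]
The supports of the functions $\psi_k*q_Q$ have bounded overlap. So $X_m=\sum_Qf_k(q_Q)$ satisfies $\E e^{tX_m}\le e^{t^2V_m}$, where
\[
V_m=C\ell_j^{2(d-1)}a_k^2\,2^{-m(d-1)}\sum_Q\min\{4^ms_Q^2,1\}.
\]
If $d\le3$, then \eqref{var} follows by independence. If $d\ge4$, H\"older's inequality with the exponents $2^{m/2}/(1-2^{-1/2})$ gives the bound $\exp(Ct^2\sum_m2^{m/2}V_m)$, and \eqref{var} follows again.

For the last assertion, fix $y\in[-\frac12,\frac12]^d$ and a multi-index $\nu$ with $|\nu|\le d$. Put $Y_Q=a_j^{-1}\ell_j^{1+|\nu|}\partial^\nu f_j(x_Q+\ell_jy)$. Applying \eqref{subg} to a combination of derivatives of Dirac masses, and using bounded overlap again, we get $\E\exp(\sum t_QY_Q)\le\exp(C\sum t_Q^2)$. Integrating over independent centered Gaussian $t_Q$ of small variance gives $\E\exp(c\sum Y_Q^2)\le2^{\#\cG}$. By Sobolev's inequality on $Q$, the quantity $a_j^{-2}M_Q^2$ is at most $C$ times the average of $Y_Q^2$ over $(y,\nu)$. We conclude by Jensen's inequality.
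\end{proof}

The next lemma selects the precision with which half-spaces are recorded in generation $j$. It is here that $\Phi$ appears.

\begin{lemma}\label{tau}
There are numbers $\tau_j>0$ with $\sum_j\tau_j^2\le1$ such that, for all $i,j$ and $s\ge0$,
\[
\tau_j^2\le2^{|i-j|/2}\tau_i^2,\qquad2^{-j/2}+a_j^2\le C\tau_j^2,\qquad\sigma_j(s)^2\le C\tau_j^2(\tau_j^2+s^2).
\]
\end{lemma}

\begin{proof}
Put $\theta_m(t)=\min\{t^22^{(3-\bar d)m},\,t\,2^{(1-\bar d)m/2}\}$. For $0\le t\le1$ one has
\[
\sum_{m\ge0}\theta_m(t)\le C\Phi(t).
\]
Indeed, for $d=2$ the terms grow and then decay geometrically, with a peak at $2^m\approx t^{-2/3}$. For $d=3$ they equal $t^2$ until $2^m\approx1/t$ and then decay geometrically. For $d\ge4$ they are at most $t^22^{-m/2}$.

Let $\Theta_j=\sum_m\theta_m(a_{j+m})$, so that $\Theta_j\ge a_j^2$ and $\sum_j\Theta_j\le C$. Define
\[
\tau_j^2=2^{-j/2}+\sum_i2^{-|i-j|/2}\Theta_i.
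\]
If $\min\{x,y\}\le\tau^2$, then $\min\{x\tau^2,y^2\}\le\tau^2\min\{x,y\}$. Applying this to each term of $\sigma_j(\tau_j)^2$ gives $\sigma_j(\tau_j)^2\le\tau_j^2\Theta_j\le\tau_j^4$. As $\sigma_j(s)$ is nondecreasing and $\sigma_j(s)/s$ is nonincreasing, the last inequality of the lemma follows. The other two are clear. Finally $\sum\tau_j^2\le C$, and we multiply all the $\tau_j$ by a small constant.
\end{proof}

\subsection{Labelled trees}
For $Q\in\cD_j$, let $\cN_Q$ be a maximal $\tau_j$-separated set, for $\rho_Q$, among the unit affine functions with $|L(x_Q)|\le A\ell_j$. A $\rho_Q$-ball of radius $s\tau_j$ contains at most $(2s+1)^{d+1}$ elements of $\cN_Q$. In particular $\#\cN_Q\le2^{C(j+1)}$.

A \emph{labelled tree} $\cT$ is a finite family of dyadic cubes, together with labels $\lambda_Q\in\cN_Q$, such that $\cT$ has a largest element $R$ and contains the parent of each of its other elements. If $R\in\cD_i$, we put $\kappa_R=1$ and, for $Q\in\cT\cap\cD_j$ with $j>i$,
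\[
s_Q=\rho_Q(\lambda_Q,\lambda_\hQ),\qquad\kappa_Q=1+s_Q^2/\tau_j^2,\qquad\Delta_Q=\one_Q\big(\one_{\{\lambda_Q>0\}}-\one_{\{\lambda_\hQ>0\}}\big).
\]
The \emph{weight} of the tree is $w(\cT)=i+\sum_{Q\in\cT}\kappa_Q$.

\begin{lemma}\label{good}
There is a random variable $Z\ge1$ with $\E Z\le C$ and the following properties. If $\cT$ is a labelled tree with last generation $j$, and $\cG=\cT\cap\cD_j$, then
\begin{align}
\sum_{Q\in\cG}M_Q^2&\le Z\,a_j^2\,w(\cT),\label{Z1}\\
\Big|\sum_{Q\in\cG}f^j(\Delta_Q)\Big|^2&\le Z\,w(\cT)\,\ell_j^{2(d-1)}\sum_{Q\in\cG}\sigma_j(s_Q)^2\qquad\text{if }\cT\ne\{R\}.\label{Z2}
\end{align}
Moreover, for $Q\in\cD_j$ and $\lambda\in\cN_Q\cup\cN_\hQ\cup\{1\}$,
\begin{equation}\label{Z3}
|f^j(Q\cap\{\lambda>0\})|\le Z\,\ell_j^{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
We first check that $\sum_\cT e^{-C_0w(\cT)}\le1$ for a large constant $C_0$. Consider the sum of $\exp(-C_0\sum_{Q\ne R}\kappa_Q)$ over the trees with a given labelled top $R$ and at most $n$ further generations. Let $z_n$ be its supremum over all labelled tops. For any affine $L$ we have
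\[
\sum_{\lambda\in\cN_Q}\exp\big(-\rho_Q(\lambda,L)^2/\tau_j^2\big)\le C.
\]
Hence $z_0=1$ and $z_{n+1}\le(1+Ce^{-C_0}z_n)^{2^d}$, so that $z_n\le2$ for all $n$ if $C_0$ is large. There are at most $2^{C(i+1)}$ labelled tops of generation $i$, and each carries the factor $e^{-C_0(i+1)}$. This proves the bound.

Now replace $Z$ by a number $t\ge C$. By Lemma~\ref{variance} and $\#\cG\le w(\cT)$, each of \eqref{Z1} and \eqref{Z2} fails with probability at most $e^{-ct\,w(\cT)}$. Since $\sigma_j(1)^2\le2/(j+1)$, each of the at most $2^{C(j+1)}$ inequalities \eqref{Z3} of generation $j$ fails with probability at most $e^{-ct(j+1)}$. So the least admissible $Z\ge1$ satisfies $\Prob(Z>t)\le Ce^{-ct}$.
\end{proof}

\subsection{Chaining}

\begin{proof}[Proof of Proposition~\ref{upper}]
By Lemma~\ref{dual}(iii), it suffices to show that $|f(E)|\le CZ\Per(E)$ for every set $E$ as in Section~\ref{sec:sets}. We only consider cubes of generation at most $K$.

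If $Q\in\cD_j$ is active, choose $\lambda_Q\in\cN_Q$ with $\rho_Q(\lambda_Q,L_Q)\le\tau_j$, and put $p_Q=\one_{Q\cap\{\lambda_Q>0\}}$. If $Q$ is inactive, put $p_Q=\one_{Q\cap\{L_Q>0\}}$, which is $0$ or $\one_Q$. Let
\[
r_Q=\one_{Q\cap E}-p_Q,\qquad\Delta_Q=p_Q-\one_Qp_\hQ.
\]
For $Q=[0,1)^d$ we let $\Delta_Q=p_Q$ if $Q$ is active, and $\Delta_Q=0$ otherwise. For each $k$, the function $\one_E$ differs by a constant from $\sum_{j\le k}\sum_{Q\in\cD_j}\Delta_Q+\sum_{Q\in\cD_k}r_Q$. Hence
\begin{equation}\label{chain}
f(E)=\sum_j\sum_{Q\in\cD_j}\big(f^j(\Delta_Q)+f_j(r_Q)\big).
\end{equation}

\begin{claim}
The terms of \eqref{chain} with $Q$ inactive, and the terms $f^j(\Delta_Q)$ with $Q$ a root, contribute at most $CZ\Per(E)$.
\end{claim}

Applying \eqref{Z1} to a tree with one cube gives $M_Q^2\le Za_j^2(j+1)\le Z$. So $|f_j(r_Q)|\le Z\beta_Q^2\ell_j^{d-1}$ for inactive $Q$, by Lemma~\ref{cubes}(i), and these terms are summed by \eqref{sq}. By \eqref{Z3} we always have $|f^j(\Delta_Q)|\le2Z\ell_j^{d-1}$. For roots we then use Lemma~\ref{cubes}(iii).

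It remains to see that $\beta_Q+\beta_\hQ\ge c$ when $Q$ is inactive and $\Delta_Q\ne0$. Suppose for instance that $L_Q(x_Q)>A\ell_j$. Then $p_\hQ(y)=0$ at some $y\in Q$, whence $L_\hQ(y)\le2\ell_j$. On the ball of radius $\ell_j/2$ centered at $y-3\ell_j\nabla L_\hQ$, which lies in $Q^*$, we have $L_\hQ<0<L_Q$. This ball is thus contained in $E_Q\cup E_\hQ$, and Lemma~\ref{cubes}(i) proves the claim.

\smallskip
The active cubes are partitioned into labelled trees, each made of a root and of the cubes reached from it by regular steps.

\begin{claim}
If $\cT$ is such a tree, with root $R\in\cD_i$, its remaining terms in \eqref{chain} contribute at most
\[
CZ\Big(\ell_R^{d-1}+\sum_j\sum_{Q\in\cT\cap\cD_j}(\tau_j^2\kappa_Q+\beta_Q^2)\,\ell_j^{d-1}\Big).
\]
\end{claim}

Let $\cG_j=\cT\cap\cD_j$, $N_j=\#\cG_j$, $w_j=\sum_{Q\in\cG_j}\kappa_Q$ and $W_j=\sum_{l\le j}w_l$. Suppose that $N_j\ge1$. The tree truncated at generation $j$ has weight $i+W_j$. For $j>i$, Lemma~\ref{tau} and the bound $\sigma_j^2\le2/(j+1)$ give
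\[
\sum_{Q\in\cG_j}\sigma_j(s_Q)^2\le C\min\{\tau_j^4w_j,\ N_j/(j+1)\}.
\]
So \eqref{Z2} yields
\[
\Big|\sum_{Q\in\cG_j}f^j(\Delta_Q)\Big|\le CZ\,\ell_j^{d-1}\big(\sqrt{N_j}+\tau_j^2W_j\big).
\]
Next, for $j\ge i$ and $Q\in\cG_j$ we have $\|r_Q\|_1\le C(\beta_Q+\tau_j)\ell_j^d$. Therefore
\[
|f_j(r_Q)|\le C\ell_j^{d-1}(M_Q^2+\beta_Q^2+\tau_j^2),
\]
and by \eqref{Z1},
\[
\sum_{Q\in\cG_j}M_Q^2\le Za_j^2(i+W_j)\le CZ(1+\tau_j^2W_j).
\]
It remains to sum over $j$. By Lemma~\ref{cubes}(iv),
\[
\sum_j\ell_j^{d-1}\sqrt{N_j}\le C\ell_R^{d-1}\sum_{n\ge0}2^{-n(d-2+\alpha)/2}\le C\ell_R^{d-1}.
\]
By the slow variation of $(\tau_j)$, we have $\sum_j\ell_j^{d-1}\tau_j^2W_j\le C\sum_l\ell_l^{d-1}\tau_l^2w_l$. This proves the claim.

\smallskip
For regular $Q\in\cD_j$, Lemma~\ref{cubes}(ii) gives $s_Q\le C(\tau_j+\beta_Q+\beta_\hQ)$, that is, $\tau_j^2\kappa_Q\le C(\tau_j^2+\beta_Q^2+\beta_\hQ^2)$. For a root, $\tau_j^2\kappa_Q=\tau_j^2$. We sum over all trees and use \eqref{sq}, Lemma~\ref{cubes}(iii) and $\sum\tau_j^2\le1$. The result is $|f(E)|\le CZ\Per(E)$.
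\end{proof}

\section{Towards Theorem~\ref{main}}\label{sec:lower}

\subsection{The lower bound}

\begin{proposition}\label{lower}
Put $b_k=a_k2^{k(1-d/2)}$. If $c_\xi\ge b_k$ for all $k$ and $\xi\in S_k$, then the series \eqref{series} satisfies $[a]\le C\,\E\|f\|_*$.
\end{proposition}

The proof rests on two lemmas, both under the hypothesis of the proposition.

\begin{lemma}\label{low1}
One has $\sqrt{k+1}\,a_k\le C\,\E\|f\|_*$ for every $k$.
\end{lemma}

\begin{proof}
Let $B=\{0,\dots,2^k-1\}^{d-1}\times\{2^k,\dots,2^{k+1}-1\}$ and $q=b_k\sum_{\xi\in B\cup-B}g_\xi e^{2\pi i\xi\cdot x}$. As $B$ is a complete system of residues modulo $2^k$, the values of $q$ at the $2^{kd}$ points of $2^{-k}\Z^d/\Z^d$ are independent Gaussians of variance $2\cdot4^ka_k^2$. By Lemma~\ref{dual}(iv),
\[
\E\|f\|_*\ge\E\|q\|_*\ge c2^{-k}\E\|q\|_\infty\ge c\sqrt{k+1}\,a_k.\qedhere
\]
\end{proof}

\begin{lemma}\label{low2}
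There are $C_1\ge1$ and $c_1>0$ such that $\E\|f\|_*\ge c_1$ whenever $\sup_ka_k\le1$ and $\sum_k\Phi(a_k)\ge C_1$.
\end{lemma}

\begin{proof}
Write $x=(x',x_d)$. We test $f$ against a function which jumps across a random graph $x_d=h(x')$.

\emph{The kernels.} Let $m_k=0$ if $d\ge4$. If $d\le3$, let $m_k$ be the largest integer $m\le k$ with $a_k2^{m(5-d)/2}\le1$. Put
\[
t_{k,m}=a_k2^{m(3-d)/2}\quad(0\le m\le m_k),\qquad e_k=\sum_mt_{k,m}^2.
\]
Then $\sum_m2^mt_{k,m}\le C$ and $e_k\le C$. Moreover $e_k\ge c\Phi(a_k)$ unless $a_k\le2^{-k}$. If $C_1$ is large, we may therefore discard all but finitely many indices $k$ and assume that
\[
1\le\sum_ke_k\le C,
\]
with $a_k>0$ for the remaining ones. On $\T^{d-1}$ define
\[
\eta_k=\sum_{m=0}^{m_k}t_{k,m}\,2^{-(k-m)(d+1)/2}F_{k-m}\ge0.
\]
We have $\|F_j\|_2^2\le C2^{j(d-1)}$, and $0\le\int\nabla F_i\cdot\nabla F_j\le C2^{i(d+1)}$ for $i\le j$. Together with the pointwise lower bound on $F_j$, this gives
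\begin{equation}\label{eta}
\|\eta_k\|_2\le C2^{-k},\quad\|\nabla\eta_k\|_2^2\le Ce_k,\quad b_k2^{k/2}\eta_k(z)\ge ce_k\ \text{ for }|z|_\infty\le2^{-k-1}.
\end{equation}

\emph{The graph.} After decreasing the coefficients, we may assume that $f=\sum f_k$, where the $f_k$ are independent and
\[
\E f_k(x)f_k(y)=b_k^2\,F_k(x'-y')\sum_{2^k\le|n|<2^{k+1}}e^{2\pi in(x_d-y_d)}.
\]
For deterministic functions $h$ and $\varphi$ on $\T^{d-1}$, Parseval's identity and $\hat F_k\le1$ give
\begin{equation}\label{restr}
\E\Big|\int\varphi(x')f_k(x',h(x'))\,dx'\Big|^2\le b_k^2\,2^{k+1}\|\varphi\|_2^2.
\end{equation}
Let $\cV_k\subset L^2(\T^{d-1})$ be the space of trigonometric polynomials with spectrum in $\{|\xi'|_\infty<2^k\}$. Let $\gamma_k$ be standard Gaussian vectors in $\cV_k$, independent of each other and of $f$. Let $\cF_k$ be generated by the $f_i$ and $\gamma_i$ with $i\le k$.

We define $h_k$ recursively, writing $h_{<k}=\sum_{i<k}h_i$. Let $X_k$ be the orthogonal projection onto $\cV_k$ of the function
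\[
x'\mapsto b_k^{-1}2^{-(k+1)/2}f_k(x',h_{<k}(x')).
\]
Given $\cF_{k-1}$, it is a centered Gaussian vector, with covariance $\Sigma_k\le I$ by \eqref{restr}. Put
\[
\zeta_k=X_k+(I-\Sigma_k)^{1/2}\gamma_k,\qquad h_k=\eta_k*\zeta_k.
\]
Given $\cF_{k-1}$, the vector $\zeta_k$ is standard Gaussian. So the $h_k$ are independent stationary Gaussian fields, and $\sum_{i>k}h_i$ is independent of $\cF_k$.

Let $h=\sum h_k$, and let $u(x)$ be the fractional part of $x_d-h(x')$. By \eqref{eta},
\begin{equation}\label{cost}
\E\|Du\|^2\le4\,\E\int(1+|\nabla h|^2)\le C.
\end{equation}

\emph{The gain.} Fix $k$ and write $f_k(x)=\sum_n\phi_n(x')e^{2\pi inx_d}$. Then
\[
f_k(u)=\sum_n\frac1{2\pi in}\int\phi_n(x')\,e^{2\pi inh(x')}\,dx'.
\]
Given $\cF_{k-1}$, the variables $\phi_n(x')$ and $Y=\sum_{i\ge k}h_i(x')$ are centered and jointly Gaussian. The variance of $Y$ is $v_k=\sum_{i\ge k}\|\eta_i\|_2^2\le C4^{-k}$, and
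\[
\E[\phi_n(x')Y\mid\cF_{k-1}]=b_k2^{-(k+1)/2}\int\eta_k(z)F_k(z)\,e^{-2\pi inh_{<k}(x'-z)}\,dz.
\]
For centered jointly Gaussian variables, $\E[Xe^{isY}]=is\,\E[XY]\,e^{-s^2\E Y^2/2}$. We apply this identity conditionally, and then average over $h_{<k}$. With $D_k(z)=\E|h_{<k}(z)-h_{<k}(0)|^2\le C|z|^2$, we obtain
\[
\E f_k(u)=b_k2^{-(k+1)/2}\sum_{2^k\le|n|<2^{k+1}}\int\eta_k(z)F_k(z)\,e^{-2\pi^2n^2(v_k+D_k(z))}\,dz.
\]
All the integrands are nonnegative. Keeping only $|z|_\infty\le2^{-k-1}$ and using \eqref{eta}, we get $\E f_k(u)\ge ce_k$. Hence, by Lemma~\ref{dual}(iii) and \eqref{cost},
\[
c\le\E f(u)\le(\E\|f\|_*^2)^{1/2}(\E\|Du\|^2)^{1/2}\le C\,\E\|f\|_*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
We may assume that $0<\E\|f\|_*<\infty$. Let $\lambda=C_2\E\|f\|_*$ with $C_2$ large. Lemma~\ref{low1} gives $\sqrt{k+1}\,a_k\le\lambda$. Lemma~\ref{low2}, applied to $f/\lambda$, gives $\sum\Phi(a_k/\lambda)<C_1$. As $\Phi(t/C_1)\le\Phi(t)/C_1$, we conclude that $[a]\le C_1\lambda$.
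\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
The blocks $\Pi_kf$ are independent and satisfy \eqref{subg} with $\Lambda a_k$ in place of $a_k$. By Lemma~\ref{dual}(i), the norm $\|\cdot\|_*$ is lower semicontinuous under convergence of distributions. So Proposition~\ref{upper} and Fatou's lemma give $\E\|f\|_*\le C\Lambda[a]$. Together with Proposition~\ref{lower}, this proves (iii).

By Lemma~\ref{dual}, the existence of a bounded solution and that of a continuous solution are measurable events. They do not depend on any finite set of the $g_\xi$, so they have probability $0$ or $1$. Since $\|f\|_*<\infty$ almost surely implies $\E\|f\|_*<\infty$, statement (i) follows from (iii).

The conditions in (ii) say exactly that $[(a_k\one_{k\ge j})_k]\to0$ as $j\to\infty$. If they hold, then $\E\|f-\sum_{k<j}\Pi_kf\|_*\to0$ by (iii). A subsequence converges almost surely, and Lemma~\ref{dual}(ii) provides a continuous solution.

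Conversely, suppose that a continuous solution exists almost surely. Then $\|f-F_j*f\|_*$ tends to $0$ and is dominated by the integrable variable $2\|f\|_*$, so its expectation tends to $0$. The series $f-F_j*f$ has the same coefficients as $f$ on $S_k$ for $k\ge j$. Proposition~\ref{lower} then gives $[(a_k\one_{k\ge j})_k]\to0$.
\end{proof}

\section{Application: empirical measures of fractional Brownian motion}\label{sec:fbm}

Let $B$ be a fractional Brownian motion in $\R^d$ with Hurst index $H\in(0,1)$. Let $\mu_T$ be the image on $\T^d$ of $T^{-1}\int_0^T\delta_{B_t}\,dt$, and let $\mathcal L$ be Lebesgue measure on $\T^d$. Recall that $W_\infty(\mu,\nu)$ is the least $r$ for which $\mu$ and $\nu$ have a coupling that moves no mass further than $r$.

By \cite[Theorem~1.1]{HMT}, the order of $\E W_1(\mu_T,\mathcal L)$ is $T^{-1/2}$, $(\log T/T)^{1/2}$ or $T^{-1/(d-1/H)}$, according as $d$ is smaller than, equal to or larger than $2+1/H$.

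\begin{theorem}\label{fbm}
Let $d\ge2$ and $0<H<1$, and put
\[
r_T=T^{-1/2}\ \text{ if }d<2+\frac1H,\qquad r_T=\Big(\frac{\log T}T\Big)^{1/(d-1/H)}\ \text{ if }d\ge2+\frac1H.
\]
Then $c\,r_T\le\E W_\infty(\mu_T,\mathcal L)\le C\,r_T$ for all large $T$.
\end{theorem}

In the critical dimension, $W_\infty$ and $W_1$ thus have the same order. This contrasts with independent points in the plane, where $W_\infty$ is larger than $W_1$ by a power of the logarithm \cite[Chapter~4]{Ta}.

We use the Mandelbrot--Van Ness representation
\[
B_t=c_H\int_{-\infty}^t\big((t-s)^{H-1/2}-(-s)_+^{H-1/2}\big)\,dW_s.
\]
Let $(\cF_s)$ be the filtration of the increments of $W$, let $B_{s,t}=\E[B_t\mid\cF_s]$, and put $\varkappa=c_H^2/(2H)$. Choose $K$ with $2^{-K}\le r_T<2^{1-K}$. Let $\delta_k=2^{-k/H}$, and let $\Gamma_k$ be the periodization of $2^{kd}(1+2^k|x|)^{-d-1}$.

\subsection{Occupation times}

\begin{lemma}\label{occ}
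For $k\le K$, $v\ge0$ and $x\in\T^d$ one has
\[
\E\exp\Big(\frac{c\log T}{(1+v)T}\int_0^T\Gamma_k(x-B_{s,s+v\delta_k})\,ds\Big)\le2T.
\]
\end{lemma}

\begin{proof}
Let $X_s$ be the integrand, an adapted process bounded by $C2^{kd}$. If $s'\ge0$ and $s-s'\ge v\delta_k$, then, given $\cF_{s'}$, the coordinates of $B_{s,s+v\delta_k}$ are independent Gaussians of variance
\[
\varkappa\big((s-s'+v\delta_k)^{2H}-(v\delta_k)^{2H}\big)\ge c(s-s')^{2H}.
\]
Hence $\E[X_s\mid\cF_{s'}]\le C\min\{2^{kd},1+(s-s')^{-Hd}\}$ for such $s$. By the choice of $r_T$,
\begin{equation}\label{Jk}
2^{kd}\delta_k\le\int_0^1\min\{2^{Kd},t^{-Hd}\}\,dt\le\frac{CT}{\log T}.
\end{equation}
Indeed, the integral is at most $C2^{K(d-1/H)}$ if $Hd>1$, and at most $C(K+1)$ otherwise. It follows that
\[
\E\Big[\int_{s'}^{s'+T/\log T}X_s\,ds\Bigm|\cF_{s'}\Big]\le\mathsf A:=\frac{C(1+v)T}{\log T}.
\]
By successive conditioning (Khasminskii's argument), the $n$-th conditional moment of this integral is at most $n!\,\mathsf A^n$. So the conditional expectation of the exponential of the integral divided by $2\mathsf A$ is at most $2$. We conclude by covering $[0,T]$ with $\lceil\log T\rceil$ such intervals.
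\end{proof}

\subsection{Proof of Theorem~\ref{fbm}}

\begin{claim}
There is an event $\Omega_T$ of probability at least $1-1/T$ on which $\|\Gamma_K*\mu_T\|_\infty\le C$, and such that $N=\|\sum_{k\le K}\Pi_k\mu_T\|_*$ satisfies $\E[\one_{\Omega_T}N]\le Cr_T$.
\end{claim}

\begin{proof}
Let $g$ have spectrum in $S_k$. As in the theory of regularization by noise (see \cite{GG}), we apply It\^o's formula to the martingale $s\mapsto P_{\varkappa(t-s)^{2H}}g(B_{s,t})$ and integrate in $t$. This gives
\[
\mu_T(g)=q_k(g)+\frac1T\int_0^TY_s(g)\cdot dW_s,
\]
where
\begin{gather*}
q_k(g)=\frac1T\int_0^TP_{\varkappa t^{2H}}g(B_{0,t})\,dt,\\
Y_s(g)=c_H\int_0^{T-s}t^{H-1/2}\,\nabla P_{\varkappa t^{2H}}g(B_{s,s+t})\,dt.
\end{gather*}
We view $q_k$ as a polynomial with spectrum in $S_k$. Its Fourier coefficients are at most $C\delta_k/T$. By Lemma~\ref{dual}(iv) and \eqref{Jk},
\[
\sum_{k\le K}\|q_k\|_*\le\frac CT\sum_{k\le K}2^{k(d-1-1/H)}\le\frac CT\big(K+1+2^{K(d-1)}\delta_K\big)\le Cr_T.
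\]

Inserting the cutoff $\chi_k$ from the proof of Lemma~\ref{dual}, we see that for $t=v\delta_k$,
\[
|\nabla P_{\varkappa t^{2H}}g|\le C2^ke^{-c_0v^{2H}}\,\Gamma_k*|g|
\]
with some $c_0>0$. Put $\omega(v)=v^{H-1/2}e^{-c_0v^{2H}}$ and
\[
O_k(x,t)=\frac1T\int_0^t\int_0^\infty\omega(v)\,\Gamma_k(x-B_{s,s+v\delta_k})\,dv\,ds.
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{QV}
\int_0^t|Y_s(g)|^2\,ds\le C\delta_kT\,\|g\|_2^2\,\sup_xO_k(x,t).
\end{equation}
By Lemma~\ref{occ} and Jensen's inequality in $v$, we have $\E\exp(c\,O_k(x,T)\log T)\le2T$. The case $v=0$ of the lemma gives the same bound for $\Gamma_K*\mu_T(x)$. The function $\Gamma_k$ varies by a bounded factor on cubes of side $2^{-k}$, and $2^K\le C\sqrt T$. So, by a union bound, the event
\[
\Omega_T=\Big\{\|\Gamma_K*\mu_T\|_\infty\le C_3\ \text{ and }\ \sup_{k\le K}\sup_xO_k(x,T)\le C_3\Big\}
\]
has probability at least $1-1/T$ when $C_3$ is large.

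Let $\vartheta_k$ be the minimum of $T$ and of the first time at which $\sup_xO_k(x,\cdot)$ exceeds $C_3$. Define
\[
f_k(u)=\frac1T\int_0^{\vartheta_k}Y_s(\Pi_ku)\cdot dW_s.
\]
Then $\Pi_k\mu_T=q_k+f_k$ on $\Omega_T$. By \eqref{QV} and the exponential martingale inequality, \eqref{subg} holds with
\[
a_k=CT^{-1/2}\,2^{k(d-2-1/H)/2}.
\]
If $d\ne2+1/H$, we apply Proposition~\ref{upper} to each $f_k$ separately, and get $\E\|\sum f_k\|_*\le C\sum_{k\le K}\sqrt{k+1}\,a_k\le Cr_T$. If $d=2+1/H$, then $d\ge4$, so no independence is required. Proposition~\ref{upper} then gives $\E\|\sum f_k\|_*\le C\sqrt{(K+1)/T}\le Cr_T$.
\end{proof}

\begin{claim}
On $\Omega_T$ one has $W_\infty(\mu_T,\mathcal L)\le C(r_T+N)$.
\end{claim}

\begin{proof}
We use the familiar passage from discrepancy to transport, as in \cite{La}. Let $\hat V(\xi)=\upsilon(2^{-K}\xi)$, where $\upsilon\in C_c^\infty((-2,2)^d)$ is even and $\upsilon(0)=1$. Then $\|V*\mu_T-1\|_*\le CN$.

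Let $U$ be a union of closed cubes of a grid of mesh $1/n\ge2^{-K}$. We have
\[
|\one_U-V*\one_U|\le C\big(1+2^K\dist(\cdot,\partial U)\big)^{-d-1},
\]
and $\partial U$ is covered by $C2^{K(d-1)}\Per(U)$ balls of radius $2^{-K}$. Hence
\[
\mu_T(U)-|U|\le C\big(N+2^{-K}\|\Gamma_K*\mu_T\|_\infty\big)\Per(U)\le\varepsilon\Per(U),
\]
where $\varepsilon=C(r_T+N)\ge2^{-K}$.

Take $n=\lfloor1/(2d\varepsilon)\rfloor$. If $n=0$, there is nothing to prove. Otherwise, the union $U^+$ of the grid cubes that meet $U$ satisfies $|U^+\setminus U|\ge\Per(U)/(2dn)$. So $\mu_T(U)\le|U^+|$. It follows that the $\mu_T$-measure of any closed set is at most the volume of its $2\sqrt d/n$-neighborhood. By Strassen's theorem \cite{St}, $W_\infty\le2\sqrt d/n\le C\varepsilon$.
\end{proof}

Since $W_\infty\le\sqrt d$ always, the two claims give the upper bound. For $d\le2+1/H$, the lower bound follows from $W_\infty\ge W_1$ and the result of \cite{HMT} quoted above.

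Suppose finally that $d>2+1/H$. The small ball estimate \cite{MR} gives
\[
\Prob\Big(\sup_{[0,s]}|B|\le\tfrac12\Big)\ge e^{-C_4s}\qquad(s\ge1).
\]
Put $s_T=\log T/(4C_4)$ and $t_n=2n\sqrt T$ for $1\le n\le\sqrt T/3$. For $0\le t\le s_T$ write
\[
B_{t_n+t}-B_{t_n}=G_n(t)+R_n(t),
\]
where $G_n$ and $R_n$ are the contributions of $W$ after and before time $t_n-\sqrt T$. The processes $G_n$ are independent, and $\Prob(\sup|G_n|\le1/2)\ge T^{-1/4}$ by Anderson's inequality. Moreover $R_n(0)=0$, and $R_n'(t)$ is Gaussian with variance at most $CT^{H-1}$. Hence $\E\sup|R_n|^p\le C_p(s_TT^{(H-1)/2})^p$ for every $p\ge1$.

Thus, with probability tending to $1$, we have $\sup|R_n|\le1/2$ for all $n$ and $\sup|G_n|\le1/2$ for some $n$. In that case $B$ stays in a unit ball during a subinterval of $[0,T]$ of length $s_T$.

By self-similarity, for any given $r\le1$, some ball of radius $r$ has $\mu_T$-measure at least $r^{1/H}s_T/T$, with probability tending to $1$ uniformly in $r$. If $W_\infty(\mu_T,\mathcal L)\le r$, this measure is at most $Cr^d$. That is impossible for $r=c\,r_T$ with $c$ small, and the theorem is proved.\qed

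\begin{thebibliography}{99}

\bibitem{BL} D. Bakry and M. Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. \textbf{123} (1996), 259--281.

\bibitem{BD} Ph. Bouafia and Th. De Pauw, \emph{A regularity property of fractional Brownian sheets}, arXiv:2401.15427.

\bibitem{BB} J. Bourgain and H. Brezis, \emph{On the equation $\diver Y=f$ and application to control of phases}, J. Amer. Math. Soc. \textbf{16} (2003), 393--426.

\bibitem{COP} X. Cheng, F. Otto and M. Palmieri, \emph{Asymptotics of a planar isoperimetric problem with a white-noise volume term}, arXiv:2609.08726.

\bibitem{DS} G. David and S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Amer. Math. Soc., 1993.

\bibitem{DP} Th. De Pauw and W. F. Pfeffer, \emph{Distributions for which $\diver v=F$ has a continuous solution}, Comm. Pure Appl. Math. \textbf{61} (2008), 230--260.

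\bibitem{DW} J. Ding and M. Wirth, \emph{Correlation length of the two-dimensional random field Ising model via greedy lattice animal}, Duke Math. J. \textbf{172} (2023).

\bibitem{Do} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. \textbf{95} (1985), 21--31.

\bibitem{El} R. Eldan, \emph{A two-sided estimate for the Gaussian noise stability deficit}, Invent. Math. \textbf{201} (2015), 561--624.

\bibitem{GG} L. Galeati and M. Gubinelli, \emph{Noiseless regularisation by noise}, Rev. Mat. Iberoam. \textbf{38} (2022), 433--502.

\bibitem{HMT} M. Huesmann, F. Mattesini and D. Trevisan, \emph{Wasserstein asymptotics for the empirical measure of fractional Brownian motion on a flat torus}, Stochastic Process. Appl. \textbf{155} (2023), 1--26; arXiv:2205.01025.

\bibitem{Ka} J.-P. Kahane, \emph{Some random series of functions}, 2nd ed., Cambridge Univ. Press, 1985.

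\bibitem{La} M. Laczkovich, \emph{Uniformly spread discrete sets in $\R^d$}, J. London Math. Soc. (2) \textbf{46} (1992), 39--57.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

\bibitem{LS} T. Leighton and P. Shor, \emph{Tight bounds for minimax grid matching with applications to the average case analysis of algorithms}, Combinatorica \textbf{9} (1989), 161--187.

\bibitem{MP} M. B. Marcus and G. Pisier, \emph{Random Fourier series with applications to harmonic analysis}, Princeton Univ. Press, 1981.

\bibitem{MR} D. Monrad and H. Rootz\'en, \emph{Small values of Gaussian processes and functional laws of the iterated logarithm}, Probab. Theory Related Fields \textbf{101} (1995), 173--192.

\bibitem{St} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

\bibitem{Ta} M. Talagrand, \emph{Upper and lower bounds for stochastic processes}, 2nd ed., Springer, 2021.

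\end{thebibliography}

\end{document}
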